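\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\app}{\mathbf{app}}
\newcommand{\id}{\mathit{id}}
\newcommand{\BIdot}{\mathbf{BI}(\_)^\bullet}
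\newcommand{\BCI}{\mathbf{BCI}}
\newcommand{\BCpmI}{\mathbf{BC^{\pm}I}}
\newcommand{\SK}{\mathbf{SK}}
\newcommand{\dev}{\dagger}

\title{Weak Internal Operads of Arbitrary Combinatory Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hasegawa's internal operad construction is a left adjoint from extensional combinatory algebras to closed operads, and later work has weakened extensionality to the axioms of $\lambda$-algebras. We remove these hypotheses altogether. Every planar, linear, braided or classical combinatory algebra has a \emph{weak internal operad}, whose operators are elements of the algebra modulo explicit moves. This construction is a fully faithful left adjoint into semi-closed operads with chosen combinators, and it agrees with the earlier constructions where they apply. It is also optimal: no functorial construction on all algebras has a first-order definable equality. In the linear and classical cases, the operators can be described as solutions of equations, over an algebra and all its extensions, exactly when abstraction can be chosen to commute with substitution. First-order definability, on the other hand, holds strictly beyond that range.
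\end{abstract}

\section{Introduction}

The closed terms of a calculus of combinators form an applicative structure, and its open terms form an operad. Can the operad be rebuilt from the elements of the applicative structure alone? Hasegawa \cite{Has23} showed that it can when the structure is \emph{extensional}. He identified this hypothesis as the main restriction of his method, and asked for a weak internal operad construction that does without it. We give such a construction for all the combinatory algebras he considered, and determine how much of the original one survives.

\subsection{Internal Operads and Extensionality}

The \emph{internal operad} $\I_\A$ of an extensional algebra $\A$ has as its $n$-ary operators the solutions in $\A$ of one equation,
\[
a=(a\,\II)^\bullet\circ\BB^n .
\]
The main theorem of \cite{Has23} is that $\A\mapsto\I_\A$ is left adjoint to $\PP\mapsto\PP(0)$, in the planar, linear, braided and classical cases. Equivalences with operads are also known for the larger class of \emph{$\lambda$-algebras} \cite{Hyl17,Has23b,DF26}.

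These results all assume axioms which validate the $\xi$-rule, and such axioms fail already in the term models of combinatory logic. There $\BB\,\II\,\II$ and $\II$ are different normal forms, although they represent the same polynomial. Treating polynomials as functions is not a remedy. It forgets braids, and the proof of Proposition~\ref{prop:unique} shows that in the linear and classical cases it can be functorial only if it gives the formal polynomials.

\subsection{The Weak Internal Operad Construction}

We use a quotient of $\A$ in place of a subset. For each $n$ we list some \emph{moves}, which are pairs of combinatory expressions with parameters in $\A$. They generate an equivalence relation $\sim_n$, and we put
\[
\W_\A(n)=\A/{\sim_n}.
\]
We prove that $\A\mapsto\W_\A$ is left adjoint to $\PP\mapsto\PP(0)$, with $\W_\A(0)=\A$, for \emph{all} algebras of each of the four kinds (Theorems~\ref{thm:planar}, \ref{thm:braided} and~\ref{thm:classical}). On extensional algebras it gives back $\I_\A$ (Corollary~\ref{cor:recover}).

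That some left adjoint exists is general algebra. The point is that it can be computed inside $\A$. Composition is given by combinators, and each $\sim_n$ is generated, merely as an equivalence relation, by finitely many schemes. In the braided case the list is finite up to the choice of braids.

\subsection{Is the Quotient Necessary?}

One might hope for a construction closer to Hasegawa's. We prove three results about this.
\begin{enumerate}
\item No functorial construction on all algebras, whether adjoint or not, takes its operators from $\A$ or even has a first-order definable equality (Theorem~\ref{thm:nogo}). So the transitive closure in $\sim_n$ is unavoidable. This holds for all four kinds.
\item Over a linear or classical algebra $\A$ and its extensions, operators can be described as solutions of equations if and only if $\W_\A$ has an abstraction commuting with substitution (Theorem~\ref{thm:range}). So the range of the known equivalences is the exact range of that form of the construction.
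\item Definability reaches further. On a variety of classical algebras strictly containing the $\lambda$-algebras, each $\sim_n$ is defined by one equation, although representatives cannot be chosen naturally (Proposition~\ref{prop:R} and Theorem~\ref{thm:strict}).
\end{enumerate}

\subsection{Related Work}

Planar combinatory algebras are due to Tomita \cite{Tom21}. The correspondence between $\lambda$-algebras and operads with a natural abstraction is due to Hyland \cite{Hyl17} in the classical case. Hasegawa \cite{Has23b} proved it in the planar case and discussed the other variants, and De Faveri \cite{DF26} proved it in the linear case. Kuzmin, Nester, Reimaa and Speight \cite{KNRS} relate weakly closed operads to combinatory complete applicative systems by an adjunction, which Nester \cite{Nes26} refines to planar $\lambda$-models. In their setting an algebra lives in an ambient multicategory, which supplies the polynomials. Here only the algebra is given.

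Polynomial algebras with indeterminates are used by Freyd \cite{Fre89} and Selinger \cite{Sel02}. The closest work in the classical case is that of Gijzen, Ishihara and Kawai \cite{GIK21}. They represent $\A[x]$ without indeterminates, and they axiomatize an equational form of the Meyer--Scott axiom and relate it to $\lambda$-algebras. Section~\ref{subsec:classical} is a variant of their representation, and the classical half of Theorem~\ref{thm:range} is close in spirit to their results.

Barendregt and Koymans \cite{BK80} showed that not every combinatory algebra can be expanded to a $\lambda$-model. Theorem~\ref{thm:nogo} concerns the much weaker demand that equality of polynomials be definable. Our confluence proofs use Takahashi's method \cite{Tak95}.

\subsection{Organization of This Paper}

Section~\ref{sec:prelim} fixes the categories involved. We construct weak internal operads of planar algebras in Section~\ref{sec:planar} and treat the other kinds in Section~\ref{sec:variations}. The impossibility theorem is proved in Section~\ref{sec:nogo}. Section~\ref{sec:range} studies the classes on which the quotient simplifies, and Section~\ref{sec:conclusion} lists what remains open.

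\section{Operads and Combinators}\label{sec:prelim}

\subsection{Semi-closed Operads}

We use planar, symmetric and braided operads with the conventions of \cite[Section 2.2 and Appendix A]{Has23}, and identify cartesian operads with abstract clones. Groups act on the right. We write $s\oplus t$ for the juxtaposition of braids or permutations, and $s[j_1,\dots,j_k]$ for the result of replacing the $i$-th strand of $s$ by $j_i$ parallel strands.

Every operad below has a distinguished operator $\app\in\PP(2)$, which homomorphisms must preserve. We write $p\,q$ for $\app(p,q)$ and use named variables, so that $x\,(y\,z)$ means $\app(\id,\app)\in\PP(3)$. For $a\in\PP(0)$ put
\[
\rho_n(a)=a\,x_1\cdots x_n\in\PP(n).
\]
As in \cite{Has23}, $\PP$ is \emph{semi-closed} if every $p\in\PP(n+1)$ is $q\,x_{n+1}$ for some $q\in\PP(n)$, and \emph{closed} if $q$ is always unique. Equivalently, all the maps $\rho_n$ are surjective, respectively bijective.

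We call $\PP$ a \emph{$\lambda$-operad} if one can choose $q=\lambda(p)$ so that $\lambda$ commutes with substitution and with the structural maps on the first $n$ variables. The $\beta$-equality of the corresponding $\lambda$-calculus is then valid in $\PP$. Closed operads are $\lambda$-operads. (In \cite{Hyl17,KNRS,DF26}, ``semi-closed'' refers to $\lambda$-operads, and \cite{KNRS} calls the weaker notion ``weakly closed''.)

\subsection{Four Kinds of Combinatory Algebras}

Let $\sigma$ generate the symmetric group or the braid group on two strands. Consider the following equations.
\[
\begin{array}{|l|l|l|}
\hline
\text{planar} & \BIdot & \II\,x=x,\quad \BB\,x\,y\,z=x\,(y\,z),\quad a^\bullet\,x=x\,a\\
\text{linear} & \BCI & \II\,x=x,\quad \BB\,x\,y\,z=x\,(y\,z),\quad \CC\,x\,y\,z=(x\,y\,z)(1\oplus\sigma)\\
\text{braided} & \BCpmI & \II\,x=x,\quad \BB\,x\,y\,z=x\,(y\,z),\quad \CC^\pm x\,y\,z=(x\,y\,z)(1\oplus\sigma^{\pm1})\\
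\text{classical} & \SK & \KK\,x\,y=x,\quad \Sc\,x\,y\,z=x\,z\,(y\,z)\\
\hline
\end{array}
\]
An \emph{algebra} of a given kind is an applicative structure with the indicated combinators, satisfying the equations for all elements. On elements, the right-hand sides for $\CC$ and $\CC^\pm$ mean $x\,z\,y$. We impose no other axioms. Homomorphisms preserve application and the combinators, including the operation $(\_)^\bullet$.

\begin{definition}
A \emph{combinatory operad} of a given kind is a semi-closed operad (planar, symmetric, braided or cartesian, respectively) with chosen combinators in $\PP(0)$ which satisfy the equations as equations between operators. Its homomorphisms preserve the combinators.
\end{definition}

Every semi-closed operad admits such a choice. In a closed operad the choice is unique, so closed operads form a full subcategory. Substituting constants in the equations shows that $\PP(0)$ is an algebra. Thus $\PP\mapsto\PP(0)$ is a functor, extending the one in \cite{Has23}.

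An \emph{operad under} an algebra $\A$ is an operad $\PP$ of the matching type, with a map $\A\to\PP(0)$ preserving application, such that the images of the combinators satisfy the equations between operators. We do not require $\PP$ to be semi-closed, and we regard $\rho_n$ as a map $\A\to\PP(n)$. One example is the operad of all functions $\A^n\to\A$, on which braids act through permutations. Another is any combinatory operad $\PP$ with a homomorphism $\A\to\PP(0)$.

\section{Weak Internal Operads}\label{sec:planar}

In this section $\A$ is an arbitrary $\BIdot$-algebra.

\subsection{Composition by Combinators}

Put $\BB^0=\II$ and $\BB^{n+1}=\BB\,\BB^n\,\BB$. By induction on $n$, every operad under $\A$ satisfies
\[
\BB^n\,y\,z\,x_1\cdots x_n=y\,(z\,x_1\cdots x_n).
\]
Our construction rests on a single family of operations on $\A$:
\[
p*_{k,l}q=\BB^k\,(\BB\,q^\bullet\,\BB^l)\,p .
\]
For lists of variables $\bar x$ and $\bar y$ of lengths $k$ and $l$, we compute
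\begin{equation}\label{eq:star}
(p*_{k,l}q)\,\bar x\,\bar y
=q^\bullet\,(\BB^l\,(p\,\bar x))\,\bar y
=\BB^l\,(p\,\bar x)\,q\,\bar y
=p\,\bar x\,(q\,\bar y).
\end{equation}
So $*_{k,l}$ represents the application of a $k$-ary operator to an $l$-ary one. If further arguments are supplied, it also represents substitution for the $(k+1)$-th variable of $p$. Note that $p*_{0,0}q=p\,q$ in $\A$.

\subsection{Moves}

The following are the \emph{basic pairs}, with their \emph{arities}. The letters $a,g,h,p,q,r$ range over $\A$, and in (A) we require $j+k\le m$.
\[
\begin{array}{|rcl|c|c|}
\hline
p*_{k,1}\II &\leftrightarrow& p & k+1 & (\eta)\\
\II*_{0,k}p &\leftrightarrow& p & k & (\mathrm I)\\
((\BB*_{0,k}p)*_{k,l}q)*_{k+l,m}r &\leftrightarrow& p*_{k,l+m}(q*_{l,m}r) & k+l+m & (\mathrm B)\\
a^\bullet*_{0,k}p &\leftrightarrow& p*_{k,0}a & k & (\bullet)\\
\hline
p*_{k,l}q &\leftrightarrow& (\II*_{1,l}q)*_{0,k}p & k+l & (\mathrm L)\\
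g*_{i,m}(h*_{j,k}a) &\leftrightarrow& (g*_{i,m-k+1}h)*_{i+j,k}a & i+m & (\mathrm A)\\
\hline
\end{array}
\]

\begin{definition}\label{def:moves}
An \emph{$n$-move} is either a basic pair of arity at most $n$, or a pair
\[
(g*_{i,k}u,\ g*_{i,k}v)
\]
where $g\in\A$, $i+k\le n$, and $(u,v)$ is a basic pair of arity at most $k$. We write $\sim_n$ for the equivalence relation on $\A$ generated by the $n$-moves.
\end{definition}

For each $n$ the indices can be chosen in only finitely many ways. So the $n$-moves are the values of finitely many pairs of terms, and these terms do not depend on $\A$.

\begin{lemma}\label{lem:sound}
If $a\sim_n b$, then $\rho_n(a)=\rho_n(b)$ in every operad under $\A$.
\end{lemma}
\begin{proof}
First take a basic pair and let $n$ be its arity. By \eqref{eq:star}, the first four pairs become instances of the equations for $\II$, $\BB$ and $(\_)^\bullet$. Both sides of (L) become $p\,\bar x\,(q\,\bar y)$. Both sides of (A) become $g\,\bar x\,(h\,\bar y\,(a\,\bar z)\,\bar w)$, where the lists have lengths $i$, $j$, $k$ and $m-j-k$. The equation $\rho_{n+1}(a)=\rho_n(a)\,x_{n+1}$ lets us increase $n$, and \eqref{eq:star} then covers moves of the second form.
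\end{proof}

The purpose of (L) and (A) is to make one layer of context sufficient.

\begin{lemma}\label{lem:cong}
\begin{enumerate}
\item If $a\sim_m b$ and $i+m\le n$, then $g*_{i,m}a\sim_n g*_{i,m}b$.
\item If $p\sim_k p'$ and $q\sim_l q'$, then $p*_{k,l}q\sim_{k+l}p'*_{k,l}q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $(a,b)$ is an $m$-move. If it is a basic pair, the conclusion is an $n$-move. Otherwise $a=h*_{j,k}u$ and $b=h*_{j,k}v$, with $j+k\le m$ and $(u,v)$ basic of arity at most $k$. Put $g'=g*_{i,m-k+1}h$. Then
\[
g*_{i,m}a\ \sim_n\ g'*_{i+j,k}u\ \sim_n\ g'*_{i+j,k}v\ \sim_n\ g*_{i,m}b .
\]
The outer steps are (A), and the middle step is an $n$-move because $i+j+k\le n$.

(2) Part (1) lets us change the right argument. To change the left argument, move it to the right by (L), apply (1), and move it back.
\end{proof}

\subsection{The Adjunction}

\begin{theorem}\label{thm:planar}
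Let $\A$ be any $\BIdot$-algebra, and put $\W_\A(n)=\A/{\sim_n}$.
\begin{enumerate}
\item $\W_\A$ is a semi-closed planar operad. Its identity and application are the classes of $\II$ in $\W_\A(1)$ and $\W_\A(2)$. Substituting $[a]\in\W_\A(k)$ for the $(i+1)$-th variable of $[g]$ gives $[g*_{i,k}a]$.
\item $\W_\A(0)=\A$, and $\W_\A$ is the initial operad under $\A$.
\item $\A\mapsto\W_\A$ is left adjoint to the functor $\PP\mapsto\PP(0)$ from combinatory operads to all $\BIdot$-algebras. The unit is the identity, so the left adjoint is fully faithful. The counit is surjective in each arity.
\end{enumerate}
\end{theorem}

We call $\W_\A$ the \emph{weak internal operad} of $\A$.

\begin{proof}
Let $\T_\A(n)$ be the set of planar binary trees whose leaves are labelled by elements of $\A$ or by $x$, with exactly $n$ leaves labelled $x$. This is an operad under grafting. Let $\equiv$ be the least equivalence relation compatible with application that identifies the tree with two leaves $a,b$ with the leaf $ab$, and contains all instances of the combinator equations at arbitrary trees. These generating pairs are closed under substitution. Hence $\F_\A=\T_\A/{\equiv}$ is an operad, and by construction it is the initial operad under $\A$.

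Put $\M(n)=\A/{\sim_n}$. By Lemma~\ref{lem:cong}, the formula $[p]\,[q]=[p*_{k,l}q]$ defines products $\M(k)\times\M(l)\to\M(k+l)$. By Lemma~\ref{lem:sound} and \eqref{eq:star}, the maps $\rho_n$ induce a product-preserving map $\rho:\M\to\F_\A$.

In the other direction, let $\tau:\T_\A\to\M$ be the product-preserving map with $\tau(a)=[a]\in\M(0)$ and $\tau(x)=[\II]\in\M(1)$. It identifies the generating pairs of $\equiv$, by the equation $a*_{0,0}b=a\,b$ and by (I), (B) and $(\bullet)$. So it descends to $\F_\A$.

The composite $\rho\tau$ preserves products and fixes each $a$ and $x$, so it is the identity. We show $\tau(\rho_n(a))=[a]$ by induction on $n$. The case $n=0$ is the definition, and by $(\eta)$,
\[
\tau(\rho_{n+1}(a))=\tau(\rho_n(a))\,\tau(x)=[a*_{n,1}\II]=[a].
\]
Thus $\rho$ is a bijection, and we use it to transport the operad structure to $\M=\W_\A$. Every $\rho_n$ is surjective, and the stated formulas follow from \eqref{eq:star} and the equation for $\II$. This proves (1) and initiality. Lemma~\ref{lem:sound}, applied to the operad of all functions on $\A$, shows that $\sim_0$ is equality. This proves (2).

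In particular $\W_\A$ is a combinatory operad, with the combinators of $\A$. A homomorphism $f:\A\to\PP(0)$ makes a combinatory operad $\PP$ an operad under $\A$. So $f$ extends uniquely to $\W_\A\to\PP$, by $[a]\mapsto\rho_n(f(a))$, and the extension preserves the combinators because $f$ does. When $f$ is the identity, the extension is surjective because $\PP$ is semi-closed.
\end{proof}

\section{Variations}\label{sec:variations}

\subsection{$\BCI$-algebras and $\BCpmI$-algebras}

We treat these together. Let $G_n$ be the symmetric group or the braid group on $n$ strands, with standard generators $\sigma_i$. In the linear case put $\CC^+=\CC^-=\CC$. By equivariance, operators $p,q,r$ of arities $k,l,m$ in an operad under $\A$ satisfy
\[
\CC^\pm p\,q\,r=(p\,r\,q)(1_k\oplus\sigma^{\pm1}[l,m]).
\]
Define $a^\bullet=\CC^+\II\,a$. Then $a^\bullet x=x\,a$, since $\sigma[0,1]$ is a braid on one strand. So the operations $*_{k,l}$ are available and satisfy \eqref{eq:star}.

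Put $\CC^\pm_1=\CC^\pm$ and $\CC^\pm_{i+1}=\BB\,\CC^\pm_i$. Induction on $i$ gives
\[
\CC_i^\pm\,y\,x_1\cdots x_{i+1}=(y\,x_1\cdots x_{i+1})(1_i\oplus\sigma^{\pm1}),
\]
and hence $\rho_n(\CC^\pm_i a)=\rho_n(a)\,\sigma_i^{\pm1}$ for $i<n$. For each $s\in G_n$ fix a word in the $\sigma_i^{\pm1}$ representing it, using the empty word for the unit. Let $a^s$ be obtained from $a$ by applying the corresponding combinators $\CC_i^\pm$ one after another. Then $a^1=a$ and
\begin{equation}\label{eq:action}
\rho_n(a^s)=\rho_n(a)\,s .
\end{equation}
We add the following basic pairs, where $s,t\in G_k$.
\[
\begin{array}{|rcl|c|c|}
\hline
((\CC^\pm*_{0,k}p)*_{k,l}q)*_{k+l,m}r &\leftrightarrow& ((p*_{k,m}r)*_{k+m,l}q)^{1_k\oplus\sigma^{\pm1}[l,m]} & k+l+m & (\mathrm C)\\
(a^s)^t &\leftrightarrow& a^{st} & k & (\mathrm G)\\
g*_{i,k}a^s &\leftrightarrow& (g*_{i,k}a)^{1_i\oplus s\oplus 1_j} & i+k+j & (\mathrm E_1)\\
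p^s*_{k,l}q &\leftrightarrow& (p*_{k,l}q)^{s\oplus 1_l} & k+l & (\mathrm E_2)\\
\hline
\end{array}
\]
The pairs given by Definition~\ref{def:moves} for the enlarged list are now called \emph{plain} $n$-moves. An \emph{$n$-move} is a pair $(u^s,v^s)$ with $(u,v)$ a plain $n$-move and $s\in G_n$, and $\sim_n$ is generated by these. For each $n$ there are finitely many schemes in the linear case, and finitely many up to the choice of braids in the braided case.

\begin{theorem}\label{thm:braided}
Theorem~\ref{thm:planar} holds for all $\BCI$-algebras with symmetric operads, and for all $\BCpmI$-algebras with braided operads. The group action is $[a]\,s=[a^s]$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:sound} extends to the new moves by \eqref{eq:star}, \eqref{eq:action} and equivariance.

For a move $(u^s,v^s)$ and $t\in G_n$, the pair (G) gives
\[
(u^s)^t\sim_n u^{st}\sim_n v^{st}\sim_n(v^s)^t .
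\]
Hence $[a]\,t=[a^t]$ is well defined on $\M(n)=\A/{\sim_n}$, and it is an action by (G).

Next we extend Lemma~\ref{lem:cong}. Let $(u^s,v^s)$ be an $m$-move and let $i+m\le n$. The planar proof gives $g*_{i,m}u\sim_n g*_{i,m}v$. Acting by $1_i\oplus s\oplus 1_{n-i-m}$ and using $(\mathrm E_1)$, we get $g*_{i,m}u^s\sim_n g*_{i,m}v^s$. This is part (1), and part (2) follows from (L) as before. So $\M$ has products. By $(\mathrm E_1)$ and $(\mathrm E_2)$ they satisfy $(p\,s)(q\,t)=(p\,q)(s\oplus t)$.

The free symmetric or braided operad on the planar operad $\T_\A$ has components $\T_\A(n)\times G_n$, and its application is $(P,s)(Q,t)=(P\,Q,s\oplus t)$. Define $\equiv$ on it as before, using the combinator equations of the present kind and requiring compatibility with the group action too. The generating pairs are closed under substitution. By associativity and equivariance, substitution therefore preserves $\equiv$. So the quotient $\F_\A$ is the initial operad under $\A$.

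Extend $\tau$ by $\tau(P,s)=\tau(P)\,s$. It preserves products and actions, and it respects the equations for $\CC^\pm$ by (C). So it descends to $\F_\A$. The map $\rho$ preserves actions by \eqref{eq:action}. The rest of the proof of Theorem~\ref{thm:planar} is unchanged.
\end{proof}

\subsection{$\SK$-algebras}\label{subsec:classical}

For an $\SK$-algebra $\A$, the polynomial algebras $\A[x_1,\dots,x_n]$ form the initial cartesian operad under $\A$. Indeed, if $\PP$ is any cartesian operad under $\A$, then each $\PP(n)$ is an $\SK$-algebra under pointwise application and receives a homomorphism from $\A$.

Let $\lambda^*$ be bracket abstraction, and put $\II=\Sc\KK\KK$, $\BB=\Sc(\KK\Sc)\KK$ and $\mathbf T=\lambda^*xy.\,y\,x$. Fix $n$ and $\bar x=x_1,\dots,x_n$, and define the term operations
\[
p\diamond q=\lambda^*\bar x.\,p\,\bar x\,(q\,\bar x),\qquad
\hat a=\lambda^*\bar x.\,a,\qquad
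\pi_i=\lambda^*\bar x.\,x_i .
\]
The operation $\diamond$ associates to the left. The basic pairs are now the following.
\[
\begin{array}{|rcl|rcl|}
\hline
\hat a\diamond\pi_1\diamond\dots\diamond\pi_n &\leftrightarrow& a &
\hat a\diamond\hat b &\leftrightarrow& \widehat{a\,b}\\
\hat\KK\diamond p\diamond q &\leftrightarrow& p &
\hat\Sc\diamond p\diamond q\diamond r &\leftrightarrow& p\diamond r\diamond(q\diamond r)\\
p\diamond q &\leftrightarrow& \hat{\mathbf T}\diamond q\diamond p &
g\diamond(h\diamond a) &\leftrightarrow& \hat\BB\diamond g\diamond h\diamond a\\
\hline
\end{array}
\]
The $n$-moves are the basic pairs $(u,v)$ together with the pairs $(g\diamond u,g\diamond v)$. This gives twelve schemes for each $n$.

\begin{theorem}\label{thm:classical}
Theorem~\ref{thm:planar} holds for all $\SK$-algebras with cartesian operads. The projections are the $[\pi_i]$, and the composite of $[g]$ with $[f_1],\dots,[f_m]$ is $[\lambda^*\bar x.\,g\,(f_1\bar x)\cdots(f_m\bar x)]$.
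\end{theorem}
\begin{proof}
The map $\rho_n:\A\to\A[\bar x]$ sends $\diamond$ to application, $\hat a$ to $a$, and $\pi_i$ to $x_i$. So it identifies the two sides of every move.

The last row of the table plays the roles of (L) and (A) in the proof of Lemma~\ref{lem:cong}, and shows that $\sim_n$ is a congruence for $\diamond$. The second row makes $\A/{\sim_n}$ an $\SK$-algebra, and the second pair of the first row makes $a\mapsto[\hat a]$ a homomorphism. Extend this to $\tau:\A[\bar x]\to\A/{\sim_n}$ by $x_i\mapsto[\pi_i]$.

Then $\rho_n\tau$ is the identity on generators, and $\tau\rho_n(a)=[a]$ by the first pair. Hence $\A/{\sim_n}\cong\A[\bar x]$, and we conclude as before.
\end{proof}

\subsection{The Canonicity of Weak Internal Operads}

\begin{corollary}\label{cor:recover}
Let $\PP$ be a $\lambda$-operad of any of the four kinds, with the combinators given by abstraction. Then the counit $\W_{\PP(0)}\to\PP$ is an isomorphism. In particular, $\W_\A\cong\I_\A$ for extensional $\A$, and our adjunctions restrict to those of \cite{Has23}.
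\end{corollary}
\begin{proof}
The counit is surjective. In $\PP$, $\beta$-equality gives $\BB^n\,\II\,a=\lambda x_1\dots x_n.\,a\,x_1\cdots x_n$. So $\rho_n(a)=\rho_n(b)$ implies $\BB^n\,\II\,a=\BB^n\,\II\,b$. Also $\BB^n\,\II\,a\sim_n a$, because the two elements have the same image under $\rho_n$ in $\W_{\PP(0)}$. Hence the counit is injective. For extensional $\A$, the operad $\I_\A$ is closed and $\I_\A(0)\cong\A$ \cite{Has23}.
\end{proof}

In the linear and classical cases there is no other choice. An \emph{extension} of $\A$ is an algebra $\A'$ with a homomorphism $\A\to\A'$, not necessarily injective. The extensions of $\A$ form a variety, with the elements of $\A$ as extra constants. Its free algebras are the polynomial algebras $\A[\bar x]$.

\begin{lemma}\label{lem:poly}
For a linear or classical algebra, $a\sim_n b$ if and only if $a\,\bar x=b\,\bar x$ in $\A[x_1,\dots,x_n]$. In the linear case the degree of a polynomial in each variable is well defined, and $\W_\A(n)$ is the multilinear part of $\A[x_1,\dots,x_n]$.
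\end{lemma}
\begin{proof}
The classical case is Theorem~\ref{thm:classical}. In the linear case, each equation generating $\A[\bar x]$ preserves the number of occurrences of every $x_i$. The multilinear terms are the members of $\T_\A(n)\times G_n$, and conversion between them is the relation $\equiv$.
\end{proof}

\begin{proposition}\label{prop:unique}
In the linear or classical case, let $\Q$ be a functor to combinatory operads, defined on all algebras or on all extensions of a fixed algebra. If $\Q_\A(0)\cong\A$ naturally as algebras, then $\Q\cong\W$.
\end{proposition}
\begin{proof}
The induced natural map $\W_\A\to\Q_\A$ is surjective. Suppose $\rho_n(a)=\rho_n(b)$ in $\Q_\A$. By functoriality the same holds in $\Q_{\A[\bar x]}$. Substituting the constants $x_1,\dots,x_n$ of that operad gives $a\,\bar x=b\,\bar x$ in $\A[\bar x]$, so $a\sim_n b$.
\end{proof}

\section{The Quotient Is Unavoidable}\label{sec:nogo}

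The following theorem applies to every functorial construction. It assumes no universal property, and it does not assume that the given combinators satisfy their equations with variables. Symmetric, braided and cartesian operads are covered by forgetting structure.

\begin{theorem}\label{thm:nogo}
Let $\Q$ be a functor from all algebras of one of the four kinds to semi-closed planar operads, with a natural isomorphism $\Q_\A(0)\cong\A$ of applicative structures. Write $a\approx b$ when $a\,x=b\,x$ in $\Q_\A(1)$. Then there are an algebra $\A$, pairs $a_n\approx b_n$ in $\A$, and an ultrapower $\A^*$ in which $[a_n]\not\approx[b_n]$. Consequently:
\begin{enumerate}
\item no first-order formula, and no set of such formulas, defines $\approx$ in all algebras;
\item there is no natural injection $\Q_\A(1)\to\A^k$, for any $k$.
\end{enumerate}
\end{theorem}

Consequence (1) follows by \L o\'s's theorem. For (2), composing such an injection with $\rho_1$ gives a natural map $\A\to\A^k$. A natural map is given by terms, so $\approx$ would be defined by equations.

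Every $\SK$-algebra is an algebra of each other kind, through fixed terms for the combinators. This is functorial and commutes with ultrapowers. So it suffices to treat $\SK$-algebras.

\subsection{Adjoining an Element}

Call $\KK$, $\Sc$, $\KK\,p$, $\Sc\,p$ and $\Sc\,p\,q$ the five \emph{constructor forms}, with \emph{components} $p$ and $q$. Consider the first-order condition
\begin{equation}\label{eq:free}
\text{the five forms are pairwise disjoint, and each determines its components.}
\end{equation}
Let $\A^*$ be an $\SK$-algebra satisfying \eqref{eq:free}. Let $\X$ be the least set that contains $\A^*$ and a new symbol $\xi$, and contains a formal pair $\langle P,Q\rangle$ whenever $P,Q\in\X$ are not both in $\A^*$. The product $P\,Q$ is computed in $\A^*$ if both factors lie there, and is $\langle P,Q\rangle$ otherwise. Members of $\X\setminus\A^*$ are called \emph{open}; they are the ones containing $\xi$.

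An open product determines its factors. It follows that $\X$ also satisfies \eqref{eq:free}. Comparing left factors then shows two things. An open term is a \emph{redex} $\KK\,P\,Q$ or $\Sc\,P\,Q\,R$ in at most one way, and an open constructor form is not a redex.

Let $\Rightarrow$ be the least reflexive relation on $\X$ such that $P\Rightarrow P'$, $Q\Rightarrow Q'$ and $R\Rightarrow R'$ imply
\[
P\,Q\Rightarrow P'Q',\qquad \KK\,P\,Q\Rightarrow P',\qquad \Sc\,P\,Q\,R\Rightarrow P'R'(Q'R').
\]

\begin{lemma}\label{lem:CR}
An element of $\A^*$ reduces only to itself, and $\Rightarrow$ is confluent.
\end{lemma}
\begin{proof}
If the left side of a rule is in $\A^*$, then so are $P$, $Q$ and $R$. The first claim follows by induction on derivations, using the equations for $\KK$ and $\Sc$. Since open constructor forms are not redexes, it follows that a constructor form reduces only by reducing its components.

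Define $M^\dev$ by recursion on size. Put $M^\dev=M$ if $M\in\A^*$ or $M=\xi$. For open redexes put
\[
(\KK\,P\,Q)^\dev=P^\dev,\qquad (\Sc\,P\,Q\,R)^\dev=P^\dev R^\dev(Q^\dev R^\dev),
\]
and for other open products put $(P\,Q)^\dev=P^\dev Q^\dev$.

We show by induction on size that $M\Rightarrow N$ implies $N\Rightarrow M^\dev$. If $M=\Sc\,P\,Q\,R$ is open, then $N$ is $\Sc\,P'Q'R'$ or $P'R'(Q'R')$, where $P\Rightarrow P'$, $Q\Rightarrow Q'$ and $R\Rightarrow R'$. Both reduce to $M^\dev$ by the induction hypothesis. If $M=\KK\,P\,Q$ is open, then $N$ is $\KK\,P'Q'$ or $P'$, and again both reduce to $M^\dev$. For any other open product only the product rule applies, and the remaining cases have $N=M=M^\dev$. This gives the diamond property.
\end{proof}

So having a common reduct is a congruence on $\X$. The quotient $\A'$ is an $\SK$-algebra, and $\A^*\to\A'$ is a homomorphism.

\subsection{Two Ways to Bracket a Long Composite}

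We use two standard facts about weak equality of combinatory terms \cite{HS08,Ter03}. A \emph{head normal form} is a constructor form or a term headed by a variable. By the Church--Rosser theorem, equal head normal forms have the same head, the same number of arguments, and equal arguments. By the standardization theorem, head reduction terminates on any term equal to a head normal form.

The operad assigned by $\Q$ to the initial $\SK$-algebra is semi-closed. So there is a closed term $\BB'$ with $\BB'x\,y\,z=x\,(y\,z)$ in that operad. By functoriality this equation holds in every $\Q_\A$, and hence for the elements of every algebra.

Let $\A$ be the free $\SK$-algebra on countably many variables, among them $u$ and $w$. Define
\[
a_0=w,\quad a_{n+1}=\BB'u\,a_n,\qquad c_1=u,\quad c_{n+1}=\BB'u\,c_n,\qquad b_n=\BB'c_n\,w .
\]
For $n\ge1$, both $a_n\,x$ and $b_n\,x$ equal $u\,(u\cdots(u\,(w\,x)))$ in $\Q_\A(1)$, with $n$ copies of $u$. Thus $a_n\approx b_n$.

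Let $\A^*$ be the ultrapower of $\A$ by a non-principal ultrafilter on the positive integers. It satisfies \eqref{eq:free}, and $w$ is not a constructor form in it, because both statements hold in $\A$. Put
\[
\alpha_k=[a_{n-k}]_n,\qquad \gamma=[c_n]_n ,
\]
ignoring the finitely many indices $n<k$. Then $\alpha_k=\BB'u\,\alpha_{k+1}$ and $[b_n]=\BB'\gamma\,w$. Let $\D\subseteq\A^*$ be the subalgebra generated by $u$ and all the $\alpha_k$.

\begin{lemma}\label{lem:D}
The components of any constructor form in $\D$ lie in $\D$, and $w\notin\D$.
\end{lemma}
\begin{proof}
Every $d\in\D$ is $t(u,\alpha_k)$ for some $k$ and some term $t(u,v)$. Suppose that $d$ is a constructor form or is $w$. By \L o\'s's theorem the same holds of $t(u,a_m)$ for some $m\ge1$. Head reduction is stable under substitution, so it terminates on $t(u,v)$, in a head normal form $h$.

If $h$ is headed by $u$, or by $v$ with at least one argument, then $t(u,a_m)$ equals a term headed by $u$. In the second case this is because $a_m\,M=u\,(a_{m-1}M)$. Such a term is neither a constructor form nor $w$. So $h$ is a constructor form, or $h=v$.

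If $h=v$, then $d=\BB'u\,\alpha_{k+1}$. Since $\BB'u\,v\,z=u\,(v\,z)$, head reduction terminates on $\BB'u\,v$. The result is not headed by $u$ or $v$, because no term $u\,\bar M\,z$ or $v\,\bar M\,z$ equals $u\,(v\,z)$. So the result is a constructor form.

In both cases $d$ is a constructor form with components in $\D$. Hence $d\ne w$, and by \eqref{eq:free} these are its only components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Suppose that $\alpha_0\approx\BB'\gamma\,w$ in $\A^*$. By functoriality the same holds in $\A'$, where we may substitute the element $\xi$ for the variable. Therefore $\alpha_0\,\xi$ and $\gamma\,(w\,\xi)$ have a common reduct $Z\in\X$.

Let $\X_1$ be the closure of $\D\cup\{\xi\}$ under products, and let $\X_2$ be the closure of $\A^*\cup\{w\,\xi\}$. We claim that both are closed under $\Rightarrow$. The generators $\xi$ and $w\,\xi$ reduce only to themselves, and they are neither redexes nor constructor forms. Every other open member of $\X_i$ has both factors in $\X_i$. Together with Lemma~\ref{lem:D}, this shows that $\X_i$ contains the components of its constructor forms. Hence it contains the constituents $P,Q,R$ of its open redexes. The claim follows by induction on derivations of $\Rightarrow$.

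Thus $Z\in\X_1\cap\X_2$. An open member of $\X_2$ has $w$ as a leaf, while all leaves of a member of $\X_1$ lie in $\D\cup\{\xi\}$. Since $w\notin\D$, we conclude that $Z\in\A^*$.

Evaluation of $\xi$ at an element of $\A^*$ is invariant under $\Rightarrow$. So $\alpha_0\,u=Z=\alpha_0\,w$ in $\A^*$. But for every $n$, the terms $a_n\,u$ and $a_n\,w$ have the distinct normal forms $u(\cdots(u(w\,u)))$ and $u(\cdots(u(w\,w)))$. This is a contradiction.
\end{proof}

Outside the braided case, being related by one move is an existential first-order condition. So equality in $\W_\A(n)$ is the transitive closure of a first-order relation, and no functorial construction can dispense with that closure.

\section{When the Quotient Simplifies}\label{sec:range}

\subsection{Operators as Solutions of Equations}

Let $\V$ be a variety of algebras of one kind, possibly with extra constants. Say that $\W(n)$ is \emph{equational on $\V$} if the functor $\A\mapsto\W_\A(n)$ is naturally isomorphic to the functor of solutions of some fixed system of equations. The system may have any number of unknowns and equations. This is the form taken by $\I_\A(n)$.

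\begin{proposition}\label{prop:criterion}
For each of the four kinds, $\W(n)$ is equational on $\V$ if and only if there is a term $e(y)$ such that, throughout $\V$,
\[
e(a)\sim_n a\quad\text{for all }a,\qquad e(u)=e(v)\quad\text{for all $n$-moves }(u,v).
\]
In that case $\W_\A(n)\cong\{a\in\A\mid e(a)=a\}$.
\end{proposition}
\begin{proof}
Such a term chooses one element of each class, and the chosen elements are its fixed points.

Conversely, let $\mathcal R\in\V$ be the algebra presented by the system, so that $\W_\A(n)\cong\mathrm{Hom}(\mathcal R,\A)$ naturally. The identity of $\mathcal R$ corresponds to a class $[r]\in\W_{\mathcal R}(n)$, and then $h:\mathcal R\to\A$ corresponds to $[h(r)]$. So $h\mapsto h(r)$ is a natural section of $\A\to\W_\A(n)$. The composite $\A\to\W_\A(n)\to\A$ is natural, and is therefore given by a term $e$ with the required properties.
\end{proof}

\begin{theorem}\label{thm:range}
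For a linear or classical algebra $\A$, the following are equivalent.
\begin{enumerate}
\item $\W(1)$ is equational on the extensions of $\A$.
\item Every $\W(n)$ is equational on the extensions of $\A$.
\item $\W_\A$ is a $\lambda$-operad.
\end{enumerate}
\end{theorem}
\begin{proof}
We regard operators as polynomials, by Lemma~\ref{lem:poly}. Clearly (2) implies (1).

Assume (1), and take $e(y)\in\A[y]$ from Proposition~\ref{prop:criterion}. Then $e(y)\,x=y\,x$ in $\A[y,x]$. In the linear case this forces $e$ to have degree one, so $e\in\W_\A(1)$ in both cases. Given $p\in\W_\A(n+1)$, choose $q\in\W_\A(n)$ with $q\,x_{n+1}=p$, and put $\lambda(p)=e(q)$. If $q'$ is another choice, then $q\sim_1q'$ in the extension $\A[x_1,\dots,x_n]$, so $e(q)=e(q')$. We have $\lambda(p)\,x_{n+1}=p$. A substitution or structural map on the first $n$ variables carries a choice of $q$ for $p$ to a choice for the transformed operator, and it commutes with $e$. So it commutes with $\lambda$, which proves (3).

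Assume (3), and put $e(y)=\lambda x_1\dots x_n.\,y\,x_1\cdots x_n\in\W_\A(1)$. Then $e(a)\sim_n a$ in every extension. Each scheme of $n$-moves is a pair of terms $u(\bar z),v(\bar z)$, and $u\,\bar x=v\,\bar x$ in $\A[\bar z,\bar x]$. In the linear case each parameter occurs exactly once on each side, as the tables show. So in both cases $u$ and $v$ are operators of $\W_\A$. As $\lambda$ commutes with substitution,
\[
e(u)=\lambda\bar x.\,u\,\bar x=\lambda\bar x.\,v\,\bar x=e(v)\quad\text{in }\A[\bar z].
\]
This equation then holds in every extension, and Proposition~\ref{prop:criterion} gives (2).
\end{proof}

By Proposition~\ref{prop:unique}, no other functor to combinatory operads has a larger equational range.

\subsection{Definable Equality Beyond $\lambda$-algebras}

Outside the braided case, $\sim_n$ is first-order definable on a variety $\V$ if and only if there is a bound, uniform over $\V$, on the number of moves needed to connect equivalent elements. A bound gives an existential formula. Conversely, a defining formula is inconsistent with the statements ``not connected by at most $N$ moves'' for all $N$, so compactness gives a bound.

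Theorem~\ref{thm:range} suggests that definability might also force a natural abstraction. We show that it does not. For $\SK$-algebras put
\[
\Lambda(p,q)=\Sc\,(\Sc\,(\KK\,\KK)\,p)\,(\KK\,q),\qquad a^\circ=\Lambda(a,a).
\]
Then $\Lambda(p,q)\,x=p\,x$ by weak reduction. Consider the identities
\begin{equation}\tag{R}
\Lambda(p,\Lambda(q,r))=\Lambda(q,r),
\end{equation}
where $p,q,r$ range over all $\SK$-terms such that $p\,x$ and $q\,x$ are weakly equal for a fresh variable $x$. Every $\lambda$-algebra satisfies (R), since there $\Lambda(p,q)=\lambda x.\,p\,x$. Write $E(a,b)$ for the equation
\[
\Lambda(b^\circ,a^\circ)=a^\circ .
\]

\begin{proposition}\label{prop:R}
In an algebra satisfying \textup{(R)}, $a\sim_1b$ if and only if $E(a,b)$. Each $\sim_n$ is likewise defined by one equation.
\end{proposition}
\begin{proof}
In any algebra, $E(a,b)$ implies $a\sim_1a^\circ=\Lambda(b^\circ,a^\circ)\sim_1b$.

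Conversely, (R) shows that $E$ is reflexive and contains every $1$-move. If $E(a,b)$, then
\[
\Lambda(a^\circ,b^\circ)=\Lambda(\Lambda(b^\circ,a^\circ),\Lambda(b,b))=b^\circ
\]
by (R), so $E$ is symmetric. If $E(a,b)$ and $E(b,c)$, then $a^\circ=\Lambda(q,a^\circ)$ with $q=\Lambda(c^\circ,b^\circ)$. By (R),
\[
\Lambda(c^\circ,a^\circ)=\Lambda(c^\circ,\Lambda(q,a^\circ))=\Lambda(q,a^\circ)=a^\circ ,
\]
so $E$ is transitive. Hence $E$ contains $\sim_1$.

For $n\ge1$, let $\mathbf P_1,\dots,\mathbf P_n$ be the projections of the usual $n$-tuples, and put $\tilde a=\lambda^*z.\,a\,(\mathbf P_1z)\cdots(\mathbf P_nz)$. By Lemma~\ref{lem:poly}, $a\sim_nb$ if and only if $\tilde a\sim_1\tilde b$.
\end{proof}

\begin{theorem}\label{thm:strict}
There is an $\SK$-algebra $\A$ such that every extension of $\A$ satisfies \textup{(R)}, but $\W_\A$ is not a $\lambda$-operad. Thus, on the extensions of $\A$, every $\sim_n$ is defined by an equation although $\W(1)$ is not equational.
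\end{theorem}

\begin{proof}
We use a $\lambda$-calculus in which every abstraction carries a label naming it.

\medskip\noindent\emph{The calculus.}
Terms are generated by
\[
L,M,N::=z\mid \mathsf y\mid\mathsf k\mid\mathsf s\mid\mathsf c_1\mid\mathsf c_2\mid M\,N\mid\lambda^Lz.M\mid\mathsf m(L,N).
\]
Here $z$ is a variable, the next five symbols are constants, and the label $L$ is outside the scope of $\lambda z$. The \emph{erasure} $|M|$ is an ordinary $\lambda$-term with one constant $\mathsf y$. Erasure fixes $\mathsf y$ and the variables, preserves application, and satisfies
\begin{gather*}
|\mathsf k|=\lambda pq.p,\qquad |\mathsf s|=\lambda pqz.p\,z\,(q\,z),\qquad |\mathsf c_i|=\lambda z.\mathsf y\,z,\\
|\lambda^Lz.M|=\lambda z.|M|,\qquad |\mathsf m(L,N)|=|L| .
\end{gather*}
A term is \emph{good} if every subterm $\lambda^Lz.M$, wherever it occurs, satisfies $|L|=_\beta\lambda z.|M|$. We consider only good terms. Reduction is allowed in all positions, including labels, by the rules
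\[
(\lambda^Lz.M)\,N\to M[N/z],\qquad
\mathsf m(L,\lambda^{L'}z.M)\to L'\quad\text{if }|L|=_\beta\lambda z.|M| .
\]
Erasure commutes with substitution. On good terms both rules preserve the erasure up to $=_\beta$, and so they preserve goodness.

Reduction is confluent, by the method of Lemma~\ref{lem:CR}. The side condition is preserved by substitution, so parallel reduction is closed under substitution. The rules are left-linear and do not overlap, an abstraction reduces only to abstractions, and the side condition is unaffected by reducing $L$, $L'$ or $M$. So a redex remains a redex when its constituents are reduced. Induction on $M$ then shows that every parallel reduct of $M$ reduces in one parallel step to the complete development of $M$.

Let $\LL$ be the set of good terms modulo conversion. It is an $\SK$-algebra with
\[
\KK=\lambda^{\mathsf k}p.\,\lambda^{\mathsf k\,p}q.\,p,\qquad
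\Sc=\lambda^{\mathsf s}p.\,\lambda^{\mathsf s\,p}q.\,\lambda^{\mathsf m(\mathsf s\,p\,q,\;q\,\KK)}z.\,p\,z\,(q\,z).
\]
Let $\A\subseteq\LL$ be the subalgebra generated by $\KK$ and $\Sc$.

\medskip\noindent\emph{Extensions of $\A$ satisfy \textup{(R)}.}
We first show:
\begin{equation}\label{eq:relabel}
\text{if $q$ is an abstraction and $p\,z=q\,z$ in $\LL$ for fresh $z$, then $\Lambda(p,q)=q$ in $\LL$.}
\end{equation}
Write $q=\lambda^{L'}z.M$, so that $M=p\,z$ in $\LL$. Since $\KK\,q\,\KK$ reduces to $q$, the term $\Lambda(p,q)$ reduces to $\lambda^{\mathsf m(L,q)}z.\,p\,z$ for some $L$. By goodness, $|L|=_\beta\lambda z.|p\,z|=_\beta\lambda z.|M|$. So the label reduces to $L'$, which proves \eqref{eq:relabel}.

Every $\Lambda(q,r)$ reduces to an abstraction. Hence \eqref{eq:relabel} shows that $\LL$ satisfies (R), and that $E(a,b)$ holds in $\LL$ whenever $a\,z=b\,z$ for fresh $z$.

It now suffices to show that any equation $s=t$ between $\SK$-terms that holds in $\LL$ holds in every extension of $\A$. We use induction on the number of variables. Closed equations hold in $\A$ by its definition. If $z$ is a variable of the equation, put $a=\lambda^*z.s$ and $b=\lambda^*z.t$. Then $E(a,b)$ holds in $\LL$ and has fewer variables, so it holds in every extension. In any $\SK$-algebra it implies $a\,z=b\,z$, that is, $s=t$.

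\medskip\noindent\emph{There is no natural abstraction.}
Suppose that $\W_\A$ is a $\lambda$-operad. By Theorem~\ref{thm:range} and Proposition~\ref{prop:criterion}, some $\SK$-term $e$ chooses a representative of each $\sim_1$-class in every extension of $\A$, and in particular in $\LL$.

Put $d_i=\lambda^{\mathsf c_i}z.\,\mathsf y\,z$ for $i=1,2$. Since $d_1z=d_2z$, we have $E(d_1,d_2)$ and hence $d_1\sim_1d_2$. So $e(d_1)$ and $e(d_2)$ have a common reduct $N$. This term is closed. It contains neither $\mathsf c_1$ nor $\mathsf c_2$, since reduction introduces no constants. Every occurrence of $\mathsf y$ in it is applied to an argument, since reduction preserves this property.

Define $\|N\|$ by the clauses for erasure, except that $\|\lambda^Lz.M\|=\|L\|$. By goodness and induction, $\|N\|=_\beta|N|$. The computation of $\|N\|$ never enters the body of an abstraction. So $\|N\|$ is an applicative combination of $|\mathsf k|$, $|\mathsf s|$ and $\mathsf y$, in which every $\mathsf y$ is applied to a closed term. This last property is preserved by $\beta$-reduction, so it holds in all reducts of $\|N\|\,z$.

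On the other hand, $e(d_1)\,z=d_1\,z=\mathsf y\,z$ in $\LL$. Therefore $\|N\|\,z=_\beta\mathsf y\,z$. By the Church--Rosser theorem $\|N\|\,z$ reduces to $\mathsf y\,z$, in which $\mathsf y$ is applied to a free variable. This is a contradiction.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

The adjunction between combinatory algebras and operads needs neither extensionality nor the axioms of $\lambda$-algebras, and its left adjoint can always be computed on the elements of the algebra. What those axioms provide is a natural choice of representatives. Without them one has to pass to a quotient, and in general its equality is not first-order.

Some questions remain. For planar and braided algebras we have the criterion of Proposition~\ref{prop:criterion}, but we have not identified the equational range with $\lambda$-operads as in Theorem~\ref{thm:range}. We do not know whether the braided moves can be reduced to finitely many schemes in each arity. We have also not treated partial algebras, where the moves would have to account for definedness.

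\end{document}
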